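# Network Externalities and Approximately Optimal Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers a good in unlimited supply to the members of a social network. Each buyer's value is a private number times a known increasing function of the set of friends who also receive the good. The best polynomial-time revenue guarantees known for this problem, due to Haghpanah, Immorlica, Mirrokni and Munagala (2011), are $1/4$ for submodular externalities and $e/(e+1)\approx0.731$ for step-function externalities. We show that neither is optimal. For submodular externalities we give a dominant-strategy $1/3$-approximation and a Bayesian $0.356$-approximation, and we prove that polynomially many value queries cannot give more than $1/2$. The best ratio is exactly $1/2$ on bipartite networks, and exactly $1/4$ for XOS or subadditive externalities on general networks. For step functions we give a dominant-strategy $0.826$-approximation, and we show that the best Bayesian ratio equals the approximation threshold of a fragment of MAX SAT.

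## 1. Introduction

A messaging service, a multiplayer game and a file format are all worth more to a customer whose friends use them. Sellers of such goods often serve some customers at a loss in order to charge others more. A platform may let one side of its market join for free, and a publisher may hand out copies to well-connected readers.

In principle, Myerson's theory [22] says whom to subsidize: the seller should serve the set of buyers with the largest virtual surplus. With externalities, this set is hard to find. A buyer with a negative virtual type may be worth serving because she raises the values of her friends. However, each friend who is served also raises her value, and so makes her contribution more negative. The objective has terms of both signs and is neither submodular nor supermodular.

Haghpanah, Immorlica, Mirrokni and Munagala [15] introduced this problem and proved it APX-hard. They obtained $1/4$ of the optimal revenue for submodular externalities, and $e/(e+1)$ when a buyer needs only one friend to have the good. To our knowledge, neither ratio has been improved or shown to be optimal. We take up three questions.

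1. A ratio of $1/4$ comes from giving the good to a random half of the network. Can the seller guarantee more by letting the bids determine the subsidies?
2. For which externalities, and on which networks, are subsidies that ignore the bids already the best possible?
3. How hard is the step-function case?

### 1.1 Our Contributions

We first show that the answer to the first question is yes for submodular externalities. There is a polynomial-time auction, truthful in dominant strategies, that earns $1/3$ of the optimal revenue. Under Bayesian incentive compatibility the ratio rises to $0.356$. The types are independent but need not be regular or identically distributed. Our auctions are randomized, and truthfulness holds in expectation over their coins.

The dominant-strategy auction replaces the positive terms of the virtual surplus by modular lower bounds, and the negative terms by submodular upper bounds. The resulting objective can be maximized exactly, and its maximizer moves monotonically with the bids. The error is charged to terms of the form (a buyer's virtual type) $\times$ (a non-negative quantity that does not depend on her type). Such terms are non-negative on average.

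We then prove lower bounds. With submodular externalities, no auction making polynomially many value queries guarantees more than $1/2$, even on a bipartite network with identically distributed types. On such networks, subsidizing one whole side is therefore optimal in the worst case. With XOS or subadditive externalities, the random half is optimal.

Finally, we raise the ratio for step functions from $0.731$ to $0.826$. We also show that this Bayesian problem is exactly as approximable as worst-case MAX SAT with positive clauses and negated unit clauses.

Two constants remain undetermined. The best Bayesian ratio for submodular externalities on general networks lies in $[0.356,\,1/2]$. The threshold for step functions lies in $[0.826,\,0.878]$, where the upper bound is Unique-Games hardness.

## 2. Related Work

Hartline, Mirrokni and Sundararajan [19] studied sequential posted prices under positive externalities. They proposed giving the good to some buyers and charging the rest, an approach refined by Fotakis and Siminelakis [11]. Other work treats prior-free benchmarks [13], competing products [2], and values that depend on the signals of friends [21]. These papers use different benchmarks or different valuations from ours. Hardness of revenue maximization is also known for a single buyer with a multi-dimensional submodular type [4, 6]. In our lower bounds, each type is a single number.

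The closest work is [15], whose model we use. That paper and the letter [16] propose approximating virtual surplus on average rather than pointwise, using the fact that virtual types have non-negative mean. All our positive results build on this idea. What is new is a way to apply it to general submodular functions while keeping the allocation monotone, an exact decomposition for step functions, and the lower bounds.

We borrow several tools. Replacing one part of a difference of submodular functions by a modular bound goes back to Narasimhan and Bilmes [23], and our monotonicity argument is that of Topkis [26]. The Bayesian auction uses measured continuous greedy [5, 10] with Feldman's time-dependent weights [9], followed by resampling as in [17, 18]. The step-function auction rounds the MAX SAT relaxation of Goemans and Williamson [12] with the exponential rounding of [7]. The hidden-set functions in our lower bounds follow [20, 25]. The bound $0.878$ combines Raghavendra's theorem [24] with pairwise independence [1]. Related fragments of MAX 2-SAT are analyzed in [3].

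## 3. Auctions and Network Externalities

There is a set $N$ of $n$ buyers and an undirected friendship graph on $N$. Buyer $i$ has a private *type* $t_i\ge0$. Types are independent, and their distributions have finite supports that are given explicitly. If the set $S$ is served, buyer $i$ has value $t_iw_i(S)$, where
$$w_i(S)=\mathbf 1[i\in S]\cdot g_i(S\setminus i).$$
We call $w_i(S)$ her *allocation*. The function $g_i$ is non-negative and non-decreasing, and depends only on which of her friends are served. We write $\bar g_i=g_i(N\setminus i)$. Utility is value minus payment, and buyers are risk neutral.

**Externalities.** We consider functions $g_i$ that are submodular, XOS (a maximum of non-negative additive functions), or subadditive. The last class contains the first two. A *step function* equals $1$ if at least one friend is served, and $0$ otherwise.

**Auctions.** An auction receives the graph, the distributions, value oracles for the $g_i$, and the reported types. It returns a random set and payments. It is *dominant-strategy truthful* (DSIC) if honest reporting maximizes a buyer's expected utility whatever the others report. It is *Bayesian truthful* (BIC) if this holds on average over the honest reports of the others. We always require that an honest buyer of any type has non-negative expected utility.

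**Definition 1.** Let $\mathrm{OPT}$ be the largest expected revenue of a BIC auction, with no limit on computation. An auction is an *$\alpha$-approximation* if its expected revenue is at least $\alpha\,\mathrm{OPT}$ on every instance.

## 4. Preliminaries and Connection to Virtual Surplus

The ironed revenue curve of buyer $i$ is the upper concave hull of the origin and the points $(\Pr[t_i\ge s],\,s\Pr[t_i\ge s])$, for $s$ in her support. Her *virtual type* $\varphi_i$ is the slope of this curve on the quantile interval of $t_i$. It is non-decreasing in $t_i$. Its mean is her lowest possible type, so $\mathbb E\varphi_i\ge0$. Her monopoly revenue is $r_i=\mathbb E\varphi_i^+$, and hence $\mathbb E|\varphi_i|\le2r_i$. The *virtual surplus* of a set $S$ is $\sum_i\varphi_iw_i(S)$.

**Lemma 2** ([22]; see [8] for finite supports). *The revenue of a BIC auction is at most its expected virtual surplus. Conversely, suppose an allocation rule depends only on $\varphi$, and each buyer's expected allocation is non-decreasing in $\varphi_i$ for every $\varphi_{-i}$ (respectively, on average over $\varphi_{-i}$). Then there are payments that make it DSIC (respectively, BIC), with revenue equal to expected virtual surplus. In particular,*
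$$\mathrm{OPT}=\mathbb E\max_S\sum_i\varphi_iw_i(S).$$

If the support is $s_1<s_2<\cdots$ and $y$ is the expected allocation, the payment at $s_k$ is $s_ky(s_k)-\sum_{l<k}(s_{l+1}-s_l)y(s_l)$. Rerunning the rule at each lower report gives an unbiased estimate of this payment. It is therefore enough to design allocation rules.

Independence of the types gives the following fact.

**Lemma 3.** *If $K_i\ge0$ is a function of $\varphi_{-i}$, then $\mathbb E[\varphi_iK_i]\ge0$.*

Throughout, we write
$$P=\{i:\varphi_i>0\},\qquad Q=N\setminus P,\qquad c_i=-\varphi_i\ \ (i\in Q),\qquad U=\sum_ir_i\bar g_i .$$
The next proposition is the standard subsidy argument [15, 19].

**Proposition 4.** *For subadditive externalities, $U/4\le\mathrm{OPT}\le U$. There is a polynomial-time DSIC $1/4$-approximation, and a $1/2$-approximation if the graph is bipartite.*

*Proof.* Virtual surplus is at most $\sum_i\varphi_i^+\bar g_i$, so $\mathrm{OPT}\le U$. Now choose a set $X$ independently of the reports and serve $X\cup P$. This rule is monotone. A buyer in $X$ contributes at least $0$, by Lemma 3. A buyer outside $X$ contributes at least $r_ig_i(X)$.

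If $X$ is uniformly random, subadditivity gives $\mathbb E[g_i(X)\mid i\notin X]\ge\bar g_i/2$, so the revenue is at least $U/4$. If $X$ is a random side of a bipartition, then $g_i(X)=\bar g_i$ for $i\notin X$, so the revenue is at least $U/2$. ∎

For Bayesian truthfulness, monotonicity can be restored afterwards. The proof adapts [17, 18] and is in the appendix.

**Lemma 5.** *Fix $\varepsilon>0$. Any polynomial-time allocation rule that depends only on $\varphi$ and has expected virtual surplus $V$ can be turned into a polynomial-time BIC auction with revenue at least $V-\varepsilon U$.*

## 5. Approximation for Submodular Externalities

In this section every $g_i$ is submodular. Our allocation rules serve all of $P$, together with a random set $X\subseteq Q$ that contains each $j$ independently with some probability $x_j$. For $x\in[0,1]^Q$, define
$$G_i(x)=\mathbb E\,g_i\big((P\cup X)\setminus i\big),\qquad W_i(q)=G_i(q\mathbf 1).$$
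The expected virtual surplus at $\varphi$ is $F(x)-C(x)$, where
$$F(x)=\sum_{i\in P}\varphi_iG_i(x),\qquad C(x)=\sum_{i\in Q}c_ix_iG_i(x).$$

We use the standard properties of multilinear extensions [5]. The partial derivatives of $G_i$ are non-negative and non-increasing in every coordinate. Hence $G_i$ is concave along every direction whose coordinates share one sign, and $W_i$ is non-negative, non-decreasing and concave. Note also that **$W_i$ depends only on $\varphi_{-i}$**.

An optimal set need not contain $P$, so we compare against a relaxed benchmark. Let $S^*$ maximize virtual surplus at $\varphi$, and put
$$O=S^*\cap Q,\qquad D=\sum_{i\in O}c_i\big(G_i(\mathbf 1_O)-G_i(0)\big).$$

**Lemma 6.** $\mathrm{OPT}\le\mathbb E[F(\mathbf 1_O)-D]$.

*Proof.* For $i\in P$, monotonicity gives $w_i(S^*)\le G_i(\mathbf 1_O)$. For $i\in O$, monotonicity and subadditivity give $w_i(S^*)\ge g_i(O\setminus i)\ge G_i(\mathbf 1_O)-G_i(0)$. ∎

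### 5.1 The Two-Level Auction

Fix the constants
$$a=0.34,\qquad b=0.535,\qquad \Delta=b-a,\qquad m=\tfrac{a+b}2,\qquad\alpha=0.334 .$$
For $T\subseteq Q$, let $x^T$ equal $b$ on $T$ and $a$ on $Q\setminus T$. Write $A_i=W_i(a)$ and $B_i=W_i(b)$. Concavity gives $aB_i\le bA_i$. Define
$$
\begin{aligned}
\Lambda_i(T)&=A_i+\sum_{j\in T}\int_a^b\partial_jG_i(q\mathbf 1)\,dq &&(i\in P),\\
M_i(T)&=m\,G_i(x^T)+\tfrac\Delta2\big((A_i+B_i)\mathbf 1[i\in T]-A_i\big)&&(i\in Q).
\end{aligned}
$$
Both functions are non-decreasing in $T$. The first is modular and the second is submodular. Therefore
$$H(T)=\sum_{i\in P}\varphi_i\Lambda_i(T)-\sum_{i\in Q}c_iM_i(T)$$
is supermodular. It has a unique largest maximizer, which submodular minimization finds with polynomially many evaluations [14].

**Definition 7** (Two-Level Auction). Let $T$ be the largest maximizer of $H$. Serve $P$, and serve each $j\in Q$ independently with probability $x^T_j$.

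The next lemma shows that $H$ underestimates the virtual surplus and is still large at $O$. The important point is that the same offset $K_i$ appears whether buyer $i$ is in $P$ or in $Q$.

**Lemma 8.** *Let $K_i=mA_i+\frac\Delta2B_i$. Then:*

1. *$H(T)\le F(x^T)-C(x^T)$ for every $T\subseteq Q$.*
2. *$M_i(O)\le K_i+\alpha\,\mathbf 1[i\in O]\,\big(G_i(\mathbf 1_O)-G_i(0)\big)$ for every $i\in Q$.*
3. *$\Lambda_i(O)\ge K_i+\alpha\,G_i(\mathbf 1_O)$ for every $i\in P$.*

The functions $\Lambda_i$ and $M_i$ are expectations, so the auction must estimate them. This can be done without disturbing their structure.

**Lemma 9.** *For any $\eta>0$, using $P$ and random bits but no other information about the reports, one can construct estimates of the $\Lambda_i$ and $M_i$ that can be evaluated in time $\mathrm{poly}(n,1/\eta)$. For every outcome of the bits, the estimates are non-decreasing, and are modular and submodular respectively. For each $i$, the largest error over all $T$ has expectation at most $\eta\bar g_i$.*

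Both lemmas are proved in the appendix.

**Theorem 10.** *For submodular externalities, the two-level auction, run with the estimates of Lemma 9 for $\eta=10^{-5}$, is a polynomial-time DSIC $1/3$-approximation.*

*Proof.* We first check monotonicity. Fix $\varphi_{-i}$ and the bits used for estimation. Suppose $\varphi_i$ increases while $P$ stays the same. The estimated objective changes from $\hat H$ to $\hat H'$, and $\hat H'-\hat H$ is a non-decreasing set function. If $T$ and $T'$ are the respective largest maximizers, then
$$\hat H'(T\cup T')-\hat H'(T')\ \ge\ \hat H(T\cup T')-\hat H(T')\ \ge\ \hat H(T)-\hat H(T\cap T')\ \ge\ 0 .$$
Hence $T\subseteq T'$. No service probability falls, so buyer $i$'s expected allocation does not fall.

It remains to compare a report that puts $i$ in $Q$ with one that puts her in $P$. Her expected allocation is at most $bB_i$ in the first case and at least $A_i$ in the second. The numbers $A_i$ and $B_i$ are the same in both cases. Since $a\ge b^2$, we have $A_i\ge(a/b)B_i\ge bB_i$. The rule is therefore monotone, and Lemma 2 applies.

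We now bound the revenue. Parts 2 and 3 of Lemma 8 give
$$\max_TH(T)\ \ge\ H(O)\ \ge\ \alpha\big(F(\mathbf 1_O)-D\big)+\sum_{i\in N}\varphi_iK_i .$$
By Lemmas 3 and 6, the right side has expectation at least $\alpha\,\mathrm{OPT}$. Maximizing $\hat H$ in place of $H$ loses at most
$$2\eta\sum_i\bar g_i\,\mathbb E|\varphi_i|\ \le\ 4\eta U\ \le\ 16\eta\,\mathrm{OPT}$$
in expectation. By part 1 of Lemma 8, the revenue is at least $(0.334-0.00016)\,\mathrm{OPT}\ge\mathrm{OPT}/3$. ∎

### 5.2 A Bayesian Auction

If only Bayesian truthfulness is required, we can ignore monotonicity and let the service probabilities vary continuously. We raise them greedily, and account for the negative terms through a convex penalty on pairs of buyers in $Q$. The algorithm and its analysis are in the appendix.

**Theorem 11.** *For submodular externalities there is a polynomial-time BIC $0.356$-approximation.*

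## 6. Lower Bounds

We now show that both ratios in Proposition 4 are optimal. The bounds use no complexity assumption.

**Theorem 12.** *For every $\delta>0$, no BIC auction making polynomially many value queries is a $(1/2+\delta)$-approximation for submodular externalities. This holds even if the graph is bipartite, the types are identically distributed, and each $g_i$ is a multiple of a matroid rank function.*

The construction has three groups. *Consumers* value influencers, and *influencers* value *bystanders*. A seller who serves all the influencers can charge the consumers. To charge the influencers as well, she must give high types a better allocation than low types without excluding anyone. For each set of high-type influencers, there is a set of bystanders that is valuable to them and nearly worthless to the others. The optimal auction uses these sets, but polynomially many queries cannot find them.

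**Theorem 13.** *For every $\delta>0$, no BIC auction making polynomially many value queries is a $(1/4+\delta)$-approximation for XOS externalities, even with identically distributed types.*

Together with Proposition 4, these theorems give a best ratio of exactly $1/4$ for XOS and subadditive externalities. On bipartite networks the best ratio is exactly $1/2$ for all three classes. In particular, Theorem 10 cannot be extended from submodular to XOS functions.

## 7. Step-Function Externalities

Let *covering SAT* be the weighted MAX SAT problem in which every clause is either a disjunction of unnegated variables or a single negated variable.

A profile $\varphi$ defines such an instance. Let $P_0$ be the buyers in $P$ with no friend in $P$, and let $Q_1$ be the buyers in $Q$ with a friend in $P$. All friends of a buyer in $P_0$ lie in $Q_1$. For $T\subseteq Q_1$, define
$$\mathrm{val}(T)=\sum_{i\in P_0}\varphi_i\,\mathbf 1[i\text{ has a friend in }T]+\sum_{j\in Q_1\setminus T}c_j .$$
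This is a covering SAT objective in which $T$ is the set of true variables.

**Lemma 14.** *Let $Z=\sum_{i\in N}\varphi_i\mathbf 1[i\text{ has a friend in }P]$. Then $\mathbb EZ\ge0$. For each $T\subseteq Q_1$, the set $P\cup T$ has virtual surplus $Z+\mathrm{val}(T)$, and some set of this form maximizes virtual surplus.*

It follows that an approximation for $\mathrm{val}$ is an equally good approximation for expected virtual surplus. Rounding a linear program gives one that is also monotone.

**Theorem 15.** *For step-function externalities there is a polynomial-time DSIC $0.826$-approximation.*

The reduction also runs in the opposite direction.

**Theorem 16.** *The supremum of the ratios of polynomial-time BIC auctions for step-function externalities equals the supremum of the ratios of randomized polynomial-time algorithms for covering SAT. Under the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, it is less than $0.878$.*

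## 8. Conclusion

Whether bids can usefully guide subsidies depends on the externality and on the network. With subadditive externalities, or on a bipartite network, a seller limited to polynomially many queries can guarantee no more than by ignoring the bids when she chooses whom to subsidize. With submodular externalities on a general network, she can guarantee strictly more than the random half does.

The main remaining question is whether $1/2$ is achievable for submodular externalities on every network. We also do not know whether the best dominant-strategy and Bayesian ratios differ.

## Appendix

### A.1 Proofs from Section 4

**Proof of Lemma 5.** Assume $\varepsilon<1$. Let $k$ bound the number of values that any $\varphi_i$ takes, and set $\theta=\varepsilon/3$ and $\eta=\theta/(4nk)$. Let $y_i(s)$ be buyer $i$'s expected allocation under the given rule when $\varphi_i=s$. By sampling independently of the reports, compute estimates $\hat y_i$ with $\mathbb E\max_s|\hat y_i(s)-y_i(s)|\le2\eta\bar g_i$.

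Arrange the values of $\varphi_i$ along $[0,1]$, giving each an interval whose length is its probability. Let $\sigma_i(u)$ be the value at $u$ when they are arranged in increasing order. Let $\pi_i(u)$ be the value at $u$ when they are arranged in increasing order of $\hat y_i$. For each buyer, draw $u_i$ uniformly from $\sigma_i^{-1}(\varphi_i)$. Then run the given rule on $(\pi_i(u_i))_i$.

Whatever the estimates are, this input has the same distribution as $\varphi$. Buyer $i$'s expected allocation at $u_i=u$ is therefore $Y_i(u)=\mathbb E\,y_i(\pi_i(u))$. This is within $2\eta\bar g_i$ of the non-decreasing function $\mathbb E\,\hat y_i(\pi_i(u))$. So her expected allocation falls by at most $4\eta\bar g_i$ when $\varphi_i$ rises.

The rearrangement inequality gives $\int\sigma_i\,\hat y_i(\pi_i)\ge\int\sigma_i\,\hat y_i(\sigma_i)$. Hence
$$\int\sigma_iY_i\ \ge\ \int\sigma_i\,y_i(\sigma_i)-4\eta\bar g_i\,\mathbb E|\varphi_i|,$$
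and the new rule has expected virtual surplus at least $V-8\eta U$.

With probability $\theta$, use the following rule instead. Pick a buyer uniformly at random and serve all the others. Serve her with probability $l/k$ if her virtual type is the $l$-th smallest possible. Under this rule, each step up in $\varphi_i$ raises buyer $i$'s expected allocation by $\bar g_i/(nk)$. The rule is monotone and $\mathbb E\varphi_i\ge0$, so its expected virtual surplus is non-negative.

Since $\theta/(nk)=4\eta$, the mixture is monotone on average. Since $V\le U$, its expected virtual surplus is at least $V-\theta U-8\eta U\ge V-\varepsilon U$. Lemma 2 completes the proof. ∎

### A.2 Proofs from Section 5

**Proof of Lemma 8.** We drop the subscript from $G$, $W$, $A$, $B$ and $K$.

*Part 1.* For $i\in P$, the partial derivatives are non-increasing, so
$$G(x^T)=A+\int_a^b\sum_{j\in T}\partial_jG\big(a\mathbf 1+(q-a)\mathbf 1_T\big)\,dq\ \ge\ \Lambda_i(T).$$
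For $i\in Q$, we have $x_i^T=m+\Delta/2$ if $i\in T$, and $x_i^T=m-\Delta/2$ otherwise. Since $A\le G(x^T)\le B$, it follows that $x_i^TG(x^T)\le M_i(T)$.

*Part 2.* If $i\notin O$, then
$$M_i(O)\le mB-\tfrac\Delta2A=K+aB-bA\le K .$$
If $i\in O$, then $M_i(O)=K+m(G(x^O)-A)$. Moreover,
$$G(x^O)-A\ \le\ G(b\mathbf 1_O)-G(a\mathbf 1_O)\ \le\ \tfrac\Delta b\big(G(b\mathbf 1_O)-G(0)\big)\ \le\ \tfrac\Delta b\big(G(\mathbf 1_O)-G(0)\big).$$
The three steps use decreasing derivatives, concavity and monotonicity, in that order. Finally, $m\Delta/b<0.16<\alpha$.

*Part 3.* Put $\gamma=G(\mathbf 1_O)$ and $d(q)=\sum_{j\in O}\partial_jG(q\mathbf 1)$. At each of two points, we bound $G$ from below by a chord and from above by its tangent at $q\mathbf 1$:
$$
\begin{aligned}
(1-q)\gamma+qW(1)\ &\le\ G(\mathbf 1_O+q\mathbf 1_{Q\setminus O})\ \le\ W(q)+(1-q)\,d(q),\\
q\gamma\ &\le\ G(q\mathbf 1_O)\ \le\ W(q)-q\big(W'(q)-d(q)\big).
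\end{aligned}
$$
Adding the two lines gives
$$d(q)\ \ge\ \gamma+qW(1)-2W(q)+qW'(q).$$
We integrate over $[a,b]$, using $\int_a^bqW'=bB-aA-\int_a^bW$, and obtain
$$\Lambda_i(O)-K\ \ge\ \Delta\gamma+\Delta m\,W(1)+(1-a-m)A+mB-3\int_a^bW .$$
Since $\gamma\le W(1)$ and $\alpha\ge\Delta$, the right side is at least $\alpha\gamma+J(W)$, where
$$J(W)=0.2225\,W(a)+0.4375\,W(b)-0.0536875\,W(1)-3\int_a^bW .$$
Here $0.0536875=\alpha-\Delta-\Delta m$.

It remains to show that $J(W)\ge0$. The functional $J$ is linear, and
$$W(q)=W(0)+W'(1)\,q+\int_0^1\min(q,\tau)\,\big(-W''(\tau)\big)\,d\tau$$
is a combination with non-negative coefficients. So it suffices to check the constant function and the functions $\min(q,\tau)$. Let $\kappa=3\Delta-0.4375+0.0536875=0.2011875$.

- For the constant function, and for $\tau\le a$, the function is constant on $[a,1]$. Then $J$ is a non-negative multiple of $0.2225-\kappa>0$.
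- For $\tau=a+s$ with $0\le s\le\Delta$, the integral equals $\Delta\tau-s^2/2$. Thus
$$J=a(0.2225-\kappa)-\kappa s+\tfrac32s^2\ \ge\ 0.00724-\kappa^2/6\ >\ 0.00724-0.00675>0 .$$
- For $\tau\in[b,1]$, the value of $J$ decreases in $\tau$. At $\tau=1$ it is
$$0.07565+0.2340625-0.0536875-0.2559375=0.0000875>0 .\qquad∎$$

**Proof of Lemma 9.** Draw independent uniform vectors $\xi^1,\dots,\xi^k\in[0,1]^N$. Estimate $G_i(x)$ by the average over $l$ of
$$g_i\big((P\cup\{j\in Q:\xi_j^l\le x_j\})\setminus i\big).$$
At $x=x^T$, each term has the form $g_i(S_0\cup(T\cap S_1))$ for fixed sets $S_0$ and $S_1$. Each term is therefore non-decreasing and submodular in $T$. The cases $T=\emptyset$ and $T=Q$ give non-negative estimates of $A_i$ and $B_i$.

Each integral in $\Lambda_i$ is $\Delta$ times the expected marginal value of $j$ when $q$ is uniform in $[a,b]$ and $X$ is drawn from $q\mathbf 1$. Estimate it by a sample average, which is non-negative. Substituting these estimates into the definitions gives functions with the stated structure.

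All sampled quantities lie in $[0,\bar g_i]$. Hoeffding's inequality and a union bound over the at most $2^n$ sets $T$ give the error bound with $k=\mathrm{poly}(n,1/\eta)$. ∎

**Proof of Theorem 11.** Let
$$\rho=0.31,\qquad L=0.441,\qquad\beta=e^{-L}=0.64339\ldots,\qquad\psi(z)=1-(1-\rho)e^{-z}.$$
We use three numerical facts:
$$\psi(L/2)^2<0.19942<\rho\beta,\qquad\psi(L)<\beta,\qquad\frac L{4\rho}<0.3566<1-\beta.\tag{1}$$
The rule chooses $z\in[0,L]^Q$ and uses the probabilities $x_j=\psi(z_j)$.

*The negative terms.* For $i,j\in Q$, let $\ell_{ij}=\int_0^\rho\partial_jG_i(q\mathbf 1)\,dq$. Then $\sum_j\ell_{ij}=W_i(\rho)-G_i(0)$. Because the derivatives are non-increasing,
$$\ell_{ij}\ge\rho\,\partial_jG_i(\rho\mathbf 1),\qquad\sum_{j\in O}\ell_{ij}\le G_i(\mathbf 1_O)-G_i(0).$$
Define the convex function
$$\Pi(d)=\frac1{4\rho}\sum_{i,j\in Q}c_i\ell_{ij}\,(d_i+d_j-1)^+ .$$
By (1), $L\,\Pi(\mathbf 1_O)\le(1-\beta)D$.

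Since $x\ge\rho\mathbf 1$, the tangent at $\rho\mathbf 1$ gives
$$G_i(x)\ \le\ W_i(\rho)+\sum_j\frac{\ell_{ij}}\rho(x_j-\rho)\ =\ G_i(0)+\sum_j\frac{\ell_{ij}}\rho x_j .$$
The function $\psi$ is concave and increasing, and $(\psi^2)'=2\psi(1-\psi)\le1/2$. Hence
$$x_ix_j\ \le\ \psi\Big(\frac{z_i+z_j}2\Big)^2\ \le\ \psi(L/2)^2+\tfrac14(z_i+z_j-L)^+ .$$
Combining the last two displays with (1) yields
$$C(x)\ \le\ \beta\sum_{i\in Q}c_iW_i(\rho)+L\,\Pi(z/L).\tag{2}$$

*The positive terms.* Let $\tilde F(z)=F(\psi(z))$, with $\psi$ applied to each coordinate. Then $\partial_j\tilde F=(1-x_j)\partial_jF$, so concavity gives
$$\nabla\tilde F(z)\cdot\mathbf 1_O\ \ge\ F(x\vee\mathbf 1_O)-F(x)\ \ge\ F(\mathbf 1_O)-\tilde F(z).$$
All second derivatives of $\tilde F$ are at most $F(\mathbf 1)$ in absolute value.

The algorithm takes $k$ steps of length $h=L/k$, starting from $z^0=0$. Let $\omega_s=(1-h)^{k-s-1}$. At step $s=0,\dots,k-1$, it solves a linear program to find $d^s\in[0,1]^Q$ maximizing
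$$\omega_s\,\nabla\tilde F(z^s)\cdot d-\Pi(d),$$
and sets $z^{s+1}=z^s+hd^s$. Comparing $d^s$ with $\mathbf 1_O$ and applying Taylor's theorem gives
$$\omega_s\tilde F(z^{s+1})-h\Pi(d^s)\ \ge\ \omega_{s-1}\tilde F(z^s)+h\omega_sF(\mathbf 1_O)-h\Pi(\mathbf 1_O)-n^2h^2F(\mathbf 1).$$

We sum over $s$. We have $\sum_sh\omega_s=1-(1-h)^k$ and $|(1-h)^k-\beta|\le h$. Convexity gives $L\,\Pi(z^k/L)\le h\sum_s\Pi(d^s)$. For $x=\psi(z^k)$ we therefore get
$$F(x)-L\,\Pi(z^k/L)\ \ge\ \beta F(\rho\mathbf 1)+(1-\beta)\big(F(\mathbf 1_O)-D\big)-(n^2+1)hF(\mathbf 1).$$
Together with (2), this gives
$$F(x)-C(x)\ \ge\ (1-\beta)\big(F(\mathbf 1_O)-D\big)+\beta\sum_{i\in N}\varphi_iW_i(\rho)-(n^2+1)hF(\mathbf 1).$$
By Lemmas 3 and 6, the expectation of the right side is at least $0.3566\,\mathrm{OPT}-(n^2+1)hU$.

*Sampling and incentives.* Estimate each $\ell_{ij}$ and each required $\partial_jG_i$ by a sample average with expected absolute error at most $\eta\bar g_i/n$. The largest error in the objective of each linear program then has expectation at most $\eta\sum_i|\varphi_i|\bar g_i$. The total expected loss is at most $4L\eta U$.

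Now apply Lemma 5. Since $U\le4\,\mathrm{OPT}$, we can take $n^2h$, $\eta$ and $\varepsilon$ to be constants so small that all the losses sum to at most $0.0006\,\mathrm{OPT}$. ∎

### A.3 Proofs from Section 6

Fix a small $\varepsilon>0$ with $1/\varepsilon$ an integer. In both proofs, each type is $(1-\varepsilon)/\varepsilon$ with probability $\varepsilon$ and is $0$ otherwise. The corresponding virtual types are $(1-\varepsilon)/\varepsilon$ and $-1$, and $r_i=1-\varepsilon$.

For a group $E$ of buyers, let $\Phi_E=\sum_{i\in E}(\varphi_i+1)$. Its terms are non-negative, with mean $1$ and variance at most $1/\varepsilon$. Hence
$$\sum_{i\in X}\varphi_i\le\Phi_E-|X|\quad\text{for all }X\subseteq E,\qquad\mathbb E\big|\Phi_E-|E|\big|\le\sqrt{|E|/\varepsilon}.\tag{3}$$

Each proof compares a *plain* instance with a random *planted* instance that has the same graph and distributions. Fix the types and the auction's coins. Its run on the plain instance involves polynomially many sets: the queries, and the sets $S\setminus i$ for the output $S$. If the two instances agree on all these sets, the run and its virtual surplus are the same on both. By Lemma 2, expected virtual surplus bounds revenue.

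**Proof of Theorem 12.** Let $k=\varepsilon^{-3}$, and let $s$ be a large multiple of $1/\varepsilon$. There is a set $E$ of $k$ consumers, a set $I$ of $k$ influencers, and a set $Y$ of $s^2$ bystanders. The graph joins $I$ to $E\cup Y$. Consumers have $g_i(S)=|S\cap I|/k$, and bystanders have $g_i=0$.

In the plain instance, every influencer has the function
$$g^0(S)=\tfrac1s\min\{s,\,|S\cap Y|\}.$$
In the planted instance, choose disjoint sets $Y_J\subseteq Y$ of size $s$, one for each $J\subseteq I$, uniformly at random. For $i\in I$, let $Y^i=\bigcup_{J\not\ni i}Y_J$ and
$$g_i(S)=\tfrac1s\min\Big\{s,\ |(S\cap Y)\setminus Y^i|+\min\{|S\cap Y^i|,\,\varepsilon s\}\Big\}.$$
This is a multiple of the rank function of a truncated partition matroid.

*The planted optimum.* Serve all influencers, the consumers in $P$, and the bystanders in $Y_{P\cap I}$. Influencers in $P$ have allocation $1$, and the other influencers have allocation $\varepsilon$. Therefore
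$$\mathrm{OPT}\ge2(1-\varepsilon)k-\varepsilon k=(2-3\varepsilon)k .$$

*The plain instance.* For any $S$, let $X=S\cap I$ and $z=g^0(S)\in[0,1]$. By (3), the virtual surplus is at most
$$\frac{|X|}k\Phi_E+z\,(\Phi_I-|X|)\ \le\ k+|\Phi_E-k|+|\Phi_I-k| .$$
The right side has expectation at most $(1+2\varepsilon)k$.

*Agreement.* Fix a set $S$, and fix $S'\subseteq S\cap Y$ of size $\min\{s,|S\cap Y|\}$. Suppose $S'$ has at most $\varepsilon s$ elements in $\bigcup_JY_J$. Then for every influencer $i$,
$$g^0(S)\ge g_i(S)\ge g_i(S')=g^0(S).$$
This supposition fails with probability at most $\binom s{\varepsilon s}(2^k/s)^{\varepsilon s}$, which is below $2^{-s}$ for large $s$.

Virtual surplus is always at most $2k/\varepsilon$, and $k$ is fixed as $s\to\infty$. On some planted instance, the auction therefore earns at most $(1+2\varepsilon)k+o(1)$. The ratio $(1+2\varepsilon)/(2-3\varepsilon)$ tends to $1/2$ as $\varepsilon\to0$. ∎

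**Proof of Theorem 13.** Take the complete graph on $n$ buyers, where $n$ is a large multiple of $1/\varepsilon$. Let $R$ be a uniformly random set of $\varepsilon n$ buyers. Every buyer has the function $g^0$ in the plain instance and $g$ in the planted instance, where
$$g^0(S)=\max\Big\{\varepsilon\mathbf 1[S\ne\emptyset],\ \frac{|S|}n\Big\},\qquad g(S)=\max\Big\{g^0(S),\ (1-\varepsilon)\frac{|S\cap R|}{|R|}\Big\}.$$
Both functions are XOS.

In the planted instance, serve $R\cup P$. Buyers in $R$ contribute at least $0$ by Lemma 3, and each other buyer contributes at least $(1-\varepsilon)^2$. Thus $\mathrm{OPT}\ge(1-\varepsilon)^3n$.

In the plain instance, all members of a set of size $\sigma n$ have the same allocation, which is at most $\min\{1,\sigma+\varepsilon\}$. By (3), the virtual surplus is at most
$$(\sigma+\varepsilon)(1-\sigma)n+|\Phi_N-n|\ \le\ (\tfrac14+\varepsilon)n+|\Phi_N-n| .$$
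The right side has expectation $(\frac14+\varepsilon)n+o(n)$.

For a fixed set $S$ of size $\sigma n$, the two functions differ only if
$$\frac{|S\cap R|}{|R|}>\frac{\max\{\sigma,\varepsilon\}}{1-\varepsilon}\ge\sigma+\varepsilon^2 .$$
By Hoeffding's inequality for sampling without replacement, this has probability at most $e^{-2\varepsilon^5n}$. Virtual surplus never exceeds $n/\varepsilon$. On some planted instance, the auction therefore earns at most $(\frac14+\varepsilon)n+o(n)$. Letting $\varepsilon\to0$ proves the theorem. ∎

### A.4 Proofs from Section 7

**Proof of Lemma 14.** Whether $i$ has a friend in $P$ depends only on $\varphi_{-i}$, so $\mathbb EZ\ge0$ by Lemma 3. We can also write
$$Z=\sum_{i\in P\setminus P_0}\varphi_i-\sum_{j\in Q_1}c_j .$$
When $P\cup T$ is served, the buyers with allocation $1$ are those in $P\setminus P_0$, those in $T$, and those in $P_0$ with a friend in $T$. This gives the formula for the virtual surplus.

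Now take any set $S$ and modify it in three steps.

1. Remove the members that have no friend in $S$. This changes no allocation.
2. Add all of $P$. This changes no allocation in $Q$ and lowers none in $P$.
3. Remove the members of $Q\setminus Q_1$. This changes only their own allocations.

The virtual surplus does not fall at any step, and the result has the form $P\cup T$. ∎

**Proof of Theorem 15.** For $y\in[0,1]^{Q_1}$ and $i\in P_0$, let $s_i$ be the sum of $y_j$ over the friends $j$ of $i$. Let
$$h(s)=\min\{s,\ 1+10^{-4}(s-1)/n\}.$$
This function is concave and strictly increasing. On $[0,n]$ it satisfies $\min\{1,s\}\le h(s)\le1.0001\min\{1,s\}$. Using any deterministic algorithm, solve the linear program
$$\max_y\ \sum_{i\in P_0}\varphi_i\,h(s_i)+\sum_{j\in Q_1}c_j(1-y_j).$$
Its value is at least $\max_T\mathrm{val}(T)$. Let $L=7/4$. Put each $j\in Q_1$ in $T$ independently with probability $1-e^{-Ly_j}$, and serve $P\cup T$.

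*Revenue.* Let $\lambda=1-e^{-L}$, so that $0.8262<\lambda<0.8263$. By concavity,
$$1-e^{-Ls}\ge\lambda\min\{1,s\}.$$
Since $e^u\ge eu$ and $Le^{1-L}>0.8266$, we also have
$$e^{-Ly}\ge Le^{1-L}(1-y)\ge\lambda(1-y).$$
Hence
$$\mathbb E\,\mathrm{val}(T)\ \ge\ \frac\lambda{1.0001}\max\mathrm{val}\ \ge\ 0.826\max\mathrm{val}.$$
By Lemma 14, $\mathrm{OPT}=\mathbb EZ+\mathbb E\max\mathrm{val}$ and $\mathbb EZ\ge0$. So the expected virtual surplus is at least $0.826\,\mathrm{OPT}$.

*Monotonicity.* If one coefficient of an objective strictly increases, the quantity it multiplies cannot decrease at the optimum. This follows by adding the two optimality inequalities. Fix $\varphi_{-i}$. There are two cases.

- Buyer $i$ has a friend in $P$. While $\varphi_i\le0$, her expected allocation is $1-e^{-Ly_i}$, and $\varphi_i$ is the coefficient of $y_i$. When $\varphi_i>0$, her allocation is $1$.
- Buyer $i$ has no friend in $P$. While $\varphi_i\le0$, her allocation is $0$. When $\varphi_i>0$, her expected allocation is $1-e^{-Ls_i}$, and $\varphi_i$ is the coefficient of $h(s_i)$. Since $h$ is strictly increasing, $s_i$ is non-decreasing in $\varphi_i$.

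In both cases the allocation is monotone, and Lemma 2 applies. ∎

**Proof of Theorem 16.** *From algorithms to auctions.* Apply a $\lambda$-approximation for covering SAT to $\mathrm{val}$, and serve $P\cup T$. By Lemma 14, the expected virtual surplus is at least $\lambda\,\mathrm{OPT}$. Lemma 5 and Proposition 4 then give a BIC $(\lambda-4\varepsilon)$-approximation.

*From auctions to algorithms.* Take a covering SAT instance with $v$ variables. Let $c_j\ge0$ be the weight of the negated unit clause on variable $j$. Let $c=\sum_jc_j$, let $\Omega$ be the total weight of all clauses, and let $\mathrm{opt}$ be the optimum. The all-true and all-false assignments show that $\mathrm{opt}\ge\Omega/2$. We may assume that every variable occurs in a positive clause, since the others can be set to false.

Create a buyer for each positive clause, whose type is always the weight of that clause. Create a buyer for each variable $j$, whose type is $c_j(1-\delta)/\delta$ with probability $\delta$ and is $0$ otherwise. Her virtual type at $0$ is $-c_j$, and $r_j=(1-\delta)c_j$. Join each clause to its variables.

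Consider serving all clause buyers, the variables that are true in an optimal assignment, and all variables with positive type. This shows that $\mathrm{OPT}\ge(1-\delta)\,\mathrm{opt}$.

Run a $\lambda$-approximate auction on the profile in which all variable buyers have type $0$. Set variable $j$ to true if and only if $w_j(S)=1$. Every clause whose buyer has allocation $1$ is then satisfied. If $V$ is the expected weight satisfied, the expected virtual surplus at this profile is at most $V-c$.

The other profiles have total probability $p\le v\delta$. On them, the clause buyers contribute at most $\Omega-c$. Variable buyers with positive type contribute at most $c$ in expectation overall. By Lemma 2,
$$\lambda(1-\delta)\,\mathrm{opt}\ \le\ c+(1-p)(V-c)+p(\Omega-c)\ \le\ V+2v\delta\,\mathrm{opt}.$$
Taking $\delta=\varepsilon/v$ gives $V\ge(\lambda-3\varepsilon)\,\mathrm{opt}$.

*The upper bound.* The basic semidefinite relaxation of a constraint satisfaction problem chooses, for each constraint, a distribution on the assignments to its variables. The first and second moments of these distributions must agree with one positive semidefinite moment matrix. Raghavendra [24] proved the following for any finite set of constraint types. If some instance has optimum at most $\lambda$ times its relaxed value, then approximating within $\lambda+\varepsilon$ is Unique-Games-hard for every $\varepsilon>0$.

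Take $v$ variables. Include all positive clauses of length five, with equal weights summing to $1$. Include all negated unit clauses, with equal weights summing to $1$. If a fraction $p$ of the variables is false, the satisfied weight is $1-p^5+p+O(1/v)$, and
$$\max_p\,(1-p^5+p)=1+\tfrac45\cdot5^{-1/4}<1.535 .$$

For the relaxation, consider a clause of length five. With probability $1/16$, set all five variables to true. Otherwise, set exactly one uniformly chosen variable to true. The clause is always satisfied. Each variable is true with probability $1/4$, and each pair is true with probability $1/16$. These are the moments of independent variables, so the solution is feasible. Its value is $1+3/4$, and $1.535/1.75<0.878$. ∎
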